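\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[in]{fullpage}
\usepackage{indentfirst}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
\begin{Large}
\textbf{ATLAS OF BIFURCATION DIAGRAMS AND THE NUMBER OF LIOUVILLE TORI IN A GENERALIZED MODEL OF TWO VORTICES}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the integrable family, with interaction parameter $c$ and deformation parameter $\eps$, that joins the problem of two vortices in a trapped Bose--Einstein condensate to the problem of two vortices in a disk of ideal fluid. For equal intensities we classify the bifurcation diagrams for all $c,\eps\ge0$. There are exactly five generic types, separated by four curves that start at one explicitly given point. We determine the number of Liouville tori in every chamber and obtain necessary and sufficient conditions for the three-into-one and four-into-one bifurcations. For arbitrary intensities we prove that, apart from two exceptional values of the angular momentum, a regular level of the first integrals consists of at most four tori, and a level of the angular momentum contains at most seven relative equilibria. Both bounds are attained. We also show that a rigidly rotating pair of positive vortices can lie on one side of the center if and only if $c+\eps<1$.
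\end{abstract}

\noindent\textit{Keywords}: integrable Hamiltonian system, bifurcation diagram, separating set, Liouville tori, point vortices, Bose--Einstein condensate

\section{INTRODUCTION}

Two point vortices in a rotationally symmetric environment form an integrable system whose phase topology can be far from simple. The classical example is a pair of vortices in a disk of ideal fluid \cite{Greenhill}, \cite{KBM}. A more recent one is a pair of quantum vortices in a harmonically trapped Bose--Einstein condensate \cite{Navarro}. Both belong to the family studied by Ryabov \cite{R4} and by Ryabov and Shadrin \cite{RSh}:
\begin{equation}\label{sys}
\Gamma_j\dot x_j=\frac{\partial H}{\partial y_j},\qquad \Gamma_j\dot y_j=-\frac{\partial H}{\partial x_j},\qquad j=1,2,
\end{equation}
\begin{equation}\label{ham}
H=\frac12\Bigl[\Gamma_1^2\ln(1-|z_1|^2)+\Gamma_2^2\ln(1-|z_2|^2)+\Gamma_1\Gamma_2\bigl(\eps\ln(D+P)-(c+\eps)\ln D\bigr)\Bigr].
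\end{equation}
Here $z_j=x_j+{\rm i}y_j=r_je^{{\rm i}\theta_j}$ is the position of the vortex of intensity $\Gamma_j\neq0$, and
\[
D=|z_1-z_2|^2,\qquad P=(1-|z_1|^2)(1-|z_2|^2),\qquad D+P=|1-z_1\bar z_2|^2 .
\]
The condensate corresponds to $\eps=0$ and the ideal fluid to $(c,\eps)=(0,1)$. Throughout the paper
\[
c\ge0,\qquad \eps\ge0,\qquad k=c+\eps>0 .
\]

On the phase space ${\cal P}=\{|z_1|<1,\ |z_2|<1,\ z_1\ne z_2\}$ the rotational symmetry gives a second integral, the angular momentum
\[
F=\Gamma_1|z_1|^2+\Gamma_2|z_2|^2 .
\]
The critical points of the \textit{momentum mapping} ${\cal F}=(F,H)$ fill orbits of the rotation group. These \textit{critical circles} are the relative equilibria of \eqref{sys}, and their image in the plane $\mathbb R^2(f,h)$ is the \textit{bifurcation diagram} $\Sigma$. For its relation to stability see \cite{BBM}.

For the condensate with $c=1$ the diagram was constructed by Sokolov and Ryabov \cite{SR17}, \cite{SR18}. In \cite{R3} and \cite{RS19} it was shown that for equal intensities, $\eps=0$ and $c>3$ the diagram has a cusp and three tori merge into one. In \cite{R4} and \cite{RSh} the diagram of the full family was described by equations, which are explicit for equal intensities, and a bifurcation of four tori into one was found numerically at $(c,\eps)=(12,28)$. Later Ryabov, Sokolov and Palshin \cite{RSP}, \cite{Palshin} extended the equations and the reduction to intensities of any signs and found a further example of a diagram. The classification of the diagrams with respect to the parameters was proposed as a problem in \cite{RSh}. To our knowledge it has remained open for $\eps>0$ even for equal intensities, and no bound on the number of tori has been available.

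In this paper we solve the classification problem for equal intensities (Theorem~\ref{tatlas}) and find exactly when each bifurcation of tori occurs (Theorem~\ref{tbif}). For arbitrary intensities we obtain sharp bounds on the numbers of critical circles and of tori (Theorems~\ref{tcount} and~\ref{ttori}). In particular, the four tori of \cite{R4}, \cite{RSh} are the maximum for the whole family. We also find a family of critical circles for positive intensities which was excluded in \cite{RSh} (Theorem~\ref{tside}).

\section{CRITICAL SET}
\subsection{General case}

Put $\varphi=\theta_1-\theta_2$. For fixed radii we have
\begin{equation}\label{phi}
\frac{\partial H}{\partial\varphi}=-\Gamma_1\Gamma_2\,r_1r_2\sin\varphi\,\Bigl(\frac kD-\frac{\eps}{D+P}\Bigr),
\end{equation}
and the last factor is positive. So at a critical point the vortices are collinear with the center, as is known from \cite{RSh}.

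Let $f\notin\{0,\Gamma_1+\Gamma_2\}$ be a value of $F$. (If $\Gamma_1\Gamma_2>0$, this holds for every value of $F$.) The closure of the level $F=f$ has no point with $z_1=z_2$ on the unit circle, so $D+P$ is bounded away from zero on this level. Hence $H\to-\infty$ when a vortex approaches the boundary, and $|H|\to\infty$ at a collision. In particular, the sets ${\cal F}^{-1}(f,h)$ are compact.

Denote by $\Lambda_f$ the set of real points $(x_1,x_2)$ of the level $F=f$, taken up to a common sign, and by $g$ the restriction of $H$ to $\Lambda_f$. Since $F$ and $H$ are invariant under complex conjugation, the critical circles on the level correspond one-to-one to the critical points of $g$. The ratio $t=x_2/x_1$ embeds $\Lambda_f$ in $\mathbb{RP}^1$ as a union of open intervals. With $q=\Gamma_1+\Gamma_2t^2$ we have $x_1^2=f/q$ and
\begin{equation}\label{g}
g=\frac{\Gamma_1^2}2\ln\Bigl|\frac{q-f}q\Bigr|+\frac{\Gamma_2^2}2\ln\Bigl|\frac{q-ft^2}q\Bigr|
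+\eps\Gamma_1\Gamma_2\ln\Bigl|\frac{q-ft}q\Bigr|-\frac{k\Gamma_1\Gamma_2}2\ln\Bigl|\frac{f(1-t)^2}q\Bigr| .
\end{equation}
We use this formula to define $g$ outside $\Lambda_f$ as well.

\begin{theorem}\label{tcount}
Let $f\notin\{0,\Gamma_1+\Gamma_2\}$. Let $\nu$ be the number of critical circles on the level $F=f$, and let $l$ be the number of components of $\Lambda_f$. If $\Gamma_1\Gamma_2>0$, then $\nu\le7$ and $\nu+l\le9$. If $\Gamma_1\Gamma_2<0$, then $\nu\le5$ and $l\le2$.
\end{theorem}

\begin{proof}
The form $dg$ is a rational differential on the Riemann sphere. It is nonzero because $g$ is unbounded. Its poles are simple and lie among $t=1$ and the roots of the four quadratics $q$, $q-f$, $q-ft^2$, $q-ft$, regarded as binary forms. A differential on the sphere has two more poles than zeros. Thus $dg$ has at most seven zeros, and at most six if one of the nine possible poles is absent or two of them coincide.

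Let $\Gamma_1\Gamma_2>0$. We may assume that both intensities are positive, so that $0<f<\Gamma_1+\Gamma_2$. The complement of $\Lambda_f$ in $\mathbb{RP}^1$ is the disjoint union of the point $t=1$ and the two sets $\{|x_j|\ge1\}$, each of which is empty, a point or a closed arc. Hence $l\le3$, and it remains to show that $\nu\le6$ when $l=3$. In that case the set $\{|x_1|\ge1\}$ is nonempty. If it is a point, two poles coincide. If it is an arc, then $g\to-\infty$ at its ends and at any pole inside it, since such a pole is a root of $q-ft$. Then $g$ has a maximum inside the arc, which is a zero of $dg$ outside $\Lambda_f$.

Let $\Gamma_1\Gamma_2<0$. Exchanging the vortices and changing both signs if necessary, we may assume that $\Gamma_2<0<f<\Gamma_1$. Let $\tau_3$ be the positive root of $q$. Both $x_1^2$ and $x_2^2$ increase to infinity as $|t|$ goes from $0$ to $\tau_3$. They pass through $1$ at two different values $\tau_1<\tau_2$ of $|t|$. So $\Lambda_f=(-\tau_1,\tau_1)\setminus\{1\}$ and $l\le2$.

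The interval $(-\tau_2,-\tau_1)$ contains no poles and $g\to-\infty$ at both its ends, so it contains a zero of $dg$. To its left are the consecutive possible poles $t_-<-\tau_3<-\tau_2$, where $t_-$ is the negative root of $q-ft$. If one of them is absent, then $\nu\le5$. Otherwise $g\to+\infty$ at $t_-$ and $g\to-\infty$ at $-\tau_2$. The limit at $-\tau_3$ agrees with one of these, which gives a second zero of $dg$ outside $\Lambda_f$. Again $\nu\le5$.
\end{proof}

It is stated in \cite[Section~3.1]{RSh} that for positive intensities there are no critical points with $\theta_1=\theta_2$, for any $c$ and $\eps$. The next theorem gives the exact range of validity of this statement.

\begin{theorem}\label{tside}
Let $\Gamma_2\ge\Gamma_1>0$ and $a=\Gamma_2/\Gamma_1$. If $c+\eps\ge1$ or $a=1$, there are no critical circles with $\theta_1=\theta_2$. If $c+\eps<1$, the values of $a$ for which such circles exist form a nonempty half-line in $(1,\infty)$. On these circles the stronger vortex is the nearer one to the center.
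\end{theorem}

\begin{proof}
At a real point with $x_2=0$ we have $\partial F/\partial x_2=0$ and $\partial H/\partial x_2=\Gamma_1\Gamma_2(k/x_1-\eps x_1)\ne0$. So at a critical point neither vortex is at the center. Now number the vortices so that $0<r_2<r_1<1$, with no assumption on $a$. For $\theta_1=\theta_2$ the dependence of $dF$ and $dH$ means that $U_1=aU_2$ (cf.\ \cite[equation~(15)]{RSP}), where
\[
U_1=\frac1{1-r_1^2}+\frac1{r_2}\Bigl[\frac k{r_1-r_2}-\frac{\eps r_1}{1-r_1r_2}\Bigr],\qquad
U_2=\frac1{1-r_2^2}-\frac1{r_1}\Bigl[\frac k{r_1-r_2}+\frac{\eps r_2}{1-r_1r_2}\Bigr].
\]
Both brackets are positive, since $r_1-r_2<1-r_1r_2$. Hence $U_1>\max(U_2,0)$, and a solution requires $U_2>0$ and $a>1$.

If $k\ge1$, then $U_2<0$ because $r_1(r_1-r_2)<1-r_2^2$. If $k<1$, then $U_2\to1-k>0$ as $(r_1,r_2)\to(1,0)$, so there is a solution for some $a$. Let $a'>a$. The function $U_1-a'U_2$ is negative at this solution and tends to $+\infty$ as $r_2\to r_1$, so it also has a zero.
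\end{proof}

For example, take $c=1/10$, $\eps=0$, $\Gamma_1=1$, $\Gamma_2=4$. The configuration $z_1=2/3$, $z_2=1/3$ gives $U_1=27/10$ and $U_2=27/40$, so it rotates rigidly.

\subsection{The case of a positive vortex pair}

Let the intensities be equal. After rescaling, $\Gamma_1=\Gamma_2=1$ and $0<f<2$. On $\Lambda_f$ put $p=-x_1x_2$. Then
\[
D=f+2p,\qquad P=1-f+p^2,\qquad D+P=(1+p)^2,
\]
and $p$ runs over the part of $(-f/2,f/2]$ where $P>0$. The value $p=f/2$ is a nondegenerate maximum of $p$ on $\Lambda_f$, attained at the symmetric configuration $z_2=-z_1$. Every other value is attained at two points, which differ by the exchange of the vortices. The function $g$ becomes
\begin{equation}\label{G}
G(p,f)=\frac12\ln P+\eps\ln(1+p)-\frac k2\ln D,
\end{equation}
and
\begin{equation}\label{R}
G_p=\frac{R-k}D,\qquad R(p,f)=\frac{pD}P+\frac{\eps D}{1+p}.
\end{equation}
Note that $R$ does not depend on $c$. We shall also need
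\begin{equation}\label{Gpp}
G_{pp}=\frac{P-2p^2}{P^2}-\frac{\eps}{(1+p)^2}+\frac{2k}{D^2},\qquad G_{pf}=\frac p{P^2}+\frac k{D^2}.
\end{equation}

The asymmetric critical circles are given by $R=k$. If $p\le0$, then $D<(1+p)^2\le1+p$, so $R<k$ and $G_p<0$. For $p>0$ we use the variable $w=P/D$. It equals $x^2-1$, where $x$ is the parameter introduced in \cite{R4}, \cite{RSh}. Put
\[
m=1+\eps,\qquad n=c-1,\qquad u=\frac{nw}{1+mw}.
\]
Since $(1+p)^2=(1+w)D$, the equation $R=k$ reads $p/w+\eps(1+p)/(1+w)=k$. Therefore
\begin{equation}\label{par}
\begin{array}{c}
\displaystyle p(w)=\frac{w(c+kw)}{1+mw},\qquad 1+p=(1+w)(1+u),\qquad D=(1+w)(1+u)^2,\\[4mm]
\displaystyle f(w)=D-2p=1-w+\frac{n^2w^2(1+w)}{(1+mw)^2}.
\end{array}
\end{equation}
These values come from radii $r_1,r_2\in(0,1)$ if and only if $p<1$ and $D\ge4p$. The last inequality is $w\le(1-p)^2/(4p)$. As $p(w)$ increases from $0$ to $\infty$ with $p'(w)>0$, the admissible values of $w$ form an interval $(0,w_0]$. At its end the configuration is symmetric. We have $f_0=f(w_0)=2p_0$ and $w_0=(1-p_0)^2/(4p_0)$, where $p_0\in(0,1)$ is the root of
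\begin{equation}\label{p0}
R(p,2p)=\frac{4p^2}{(1-p)^2}+\frac{4\eps p}{1+p}=c+\eps .
\end{equation}
The function $R(p,2p)$ is increasing, so this root is unique and increases with $c$.

By \eqref{phi}, $H$ has a nondegenerate minimum in $\varphi$ at $\varphi=\pi$. Hence a critical circle is elliptic if $g''>0$ and hyperbolic if $g''<0$. By \eqref{R} and \eqref{p0}, the symmetric circle is elliptic for $f<f_0$ and hyperbolic for $f>f_0$, in agreement with \cite{Navarro}, \cite{RSh}. Differentiating $G_p(p(w),f(w))=0$ and using $G_{pf}>0$, we get
\begin{equation}\label{type}
\sgn G_{pp}=-\sgn f'(w),\qquad 0<w\le w_0 .
\end{equation}
So the asymmetric circles are elliptic where $f'(w)<0$ and hyperbolic where $f'(w)>0$.

\section{BIFURCATION DIAGRAM}
\subsection{Classification for a positive vortex pair}

In this section $\Gamma_1=\Gamma_2=1$. The diagram is the union of the curves
\[
\begin{array}{l}
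\displaystyle\gamma_1:\ h=h_1(f)=\ln\Bigl(1-\frac f2\Bigr)+\eps\ln\Bigl(1+\frac f2\Bigr)-\frac k2\ln 2f,\quad 0<f<2;\\[4mm]
\displaystyle\gamma_2:\ f=f(w),\quad h=\frac12\ln w+\frac{\eps-n}2\ln(1+w)-n\ln(1+u),\quad 0<w\le w_0 .
\end{array}
\]
As $w\to0$, we have $f\to1$ and $h\to-\infty$. The curve $\gamma_2$ ends at the point $C=(f_0,h_1(f_0))$, where it is tangent to $\gamma_1$. We denote by $A$ and $B$ cusps of $\gamma_2$ and by $M$ a transversal self-intersection of $\gamma_2$. By $E$ and $S$ we denote transversal intersections of $\gamma_1$ with an elliptic and a hyperbolic arc of $\gamma_2$, respectively. The abscissa of a point $X$ is written $f_X$. The \textit{type} of the diagram is the list of all its singular points in the order in which they occur on $\gamma_1$ as $f$ increases and on $\gamma_2$ as $w$ increases.

Put
\begin{equation}\label{star}
\eps_*=\frac1{8\sin^2(\pi/18)}\approx4.145,\qquad c_*=1+\frac{3\sqrt3}{4\sin(\pi/9)}\approx4.798 .
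\end{equation}
Define a function $c_4(\eps)$, $\eps\ge0$, parametrically:
\begin{equation}\label{c4}
\eps=e(p)=\frac{p(1+p)^2(p^2+6p-3)}{(1-p)^5},\qquad c_4=\frac{4p^2}{(1-p)^2}+\frac{3p-1}{1+p}\,e(p),\qquad 2\sqrt3-3\le p<1 .
\end{equation}
Both expressions increase with $p$, so $c_4$ is increasing, and $c_4(0)=3$. Next, put
\begin{equation}\label{c1}
c_1(\eps)=1+\frac{3\sqrt3\,\eps}{\sqrt{8\eps-1}},\qquad \eps>\eps_* .
\end{equation}
For $0\le\eps\le\eps_*$ we set $c_1=c_2=c_3=c_4$.

\begin{theorem}\label{tatlas}
For $\eps>\eps_*$ there are analytic functions $c_2(\eps)$, $c_3(\eps)$ with $c_1<c_2<c_3<c_4$ such that, for every $\eps\ge0$, the type of the bifurcation diagram is given by the following table.
\begin{center}
\upshape
\begin{tabular}{|c|c|l|l|}
\hline
Type & Parameters & Points on $\gamma_1$ & Points on $\gamma_2$\\
\hline
I & $c<c_1$ & $C$ & $C$\\
II & $c_1<c<c_2$ & $C$ & $M,A,B,M,C$\\
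III & $c_2<c<c_3$ & $C,E,S$ & $M,E,A,S,B,M,C$\\
IV & $c_3<c<c_4$ & $E,C,S$ & $E,A,S,B,C$\\
V & $c>c_4$ & $E,C$ & $E,A,C$\\
\hline
\end{tabular}
\end{center}
Thus only types I and V occur for $\eps\le\eps_*$, and all five types occur for each $\eps>\eps_*$. The four separating curves meet at $(c_*,\eps_*)$. For $\eps>\eps_*$ they are characterized by
\[
c=c_1:\ A=B;\qquad c=c_2:\ A\in\gamma_1;\qquad c=c_3:\ E=M=C;\qquad c=c_4:\ B=C.
\]
For $\eps\le\eps_*$ and $c=c_4$ the only singular point is $C$.
\end{theorem}

The proof occupies the rest of the section. We first count the cusps. Then we show that any two arcs of the diagram meet at most once, which leaves five possibilities. Finally we show that each transition takes place exactly once as $c$ increases.

\subsection{Cusps}

\begin{lemma}\label{lcusp}
The derivative $f'(w)$ is negative for small $w$. On the interval $(0,w_0)$ it has

{\rm(i)} no zeros if $c\le c_1$, except for one double zero when $c=c_1$ and $\eps>\eps_*$;

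{\rm(ii)} exactly two zeros $w_A<w_B$, both simple, if $c_1<c<c_4$;

{\rm(iii)} exactly one zero $w_A$, which is simple, if $c>c_4$, or if $c=c_4$ and $\eps>\eps_*$.
\end{lemma}

\begin{proof}
By \eqref{par},
\begin{equation}\label{Phi}
f'(w)=\frac{n^2}{\Phi(w)}-1,\quad \Phi(w)=\frac{(1+mw)^3}{w(2+3w+mw^2)},\quad
\Phi'(w)=\frac{2(1+mw)^2\bigl[(2\eps-1)w-1\bigr]}{w^2(2+3w+mw^2)^2}.
\end{equation}
The function $\Phi$ does not depend on $c$ and tends to $+\infty$ as $w\to0$. Also $\Phi>1$, so $f'$ can vanish only if $c>2$. For $\eps\le1/2$ the function $\Phi$ is decreasing. For $\eps>1/2$ its only critical point on $(0,\infty)$ is the nondegenerate minimum
\[
w_*=\frac1{2\eps-1},\qquad \Phi(w_*)=\frac{27\eps^2}{8\eps-1}=(b-1)^2,
\]
where $b=b(\eps)$ denotes the right-hand side of \eqref{c1}.

Consider the end point $w_0$. There $p=p_0$, $P=(1-p)^2$ and $D=4p$. Eliminating $k$ from \eqref{Gpp} by means of \eqref{p0}, we obtain
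\[
G_{pp}=\frac{3-6p-p^2}{2(1-p)^4}+\frac{\eps(1-p)}{2p(1+p)^2}=\frac{1-p}{2p(1+p)^2}\,\bigl[\eps-e(p)\bigr].
\]
The function $e$ is negative on $(0,2\sqrt3-3)$ and then increases from $0$ to $\infty$. Since $p_0$ increases with $c$, it follows from \eqref{p0}, \eqref{type} and \eqref{c4} that
\begin{equation}\label{end}
\sgn\bigl(n^2-\Phi(w_0)\bigr)=\sgn(c-c_4).
\end{equation}
This proves the lemma for $c>c_4$, and for all $c$ when $\eps\le1/2$.

Let $\eps>1/2$. On the curve \eqref{c4} we have
\[
(2\eps-1)w_0-1=\frac{2\eps(1-p)^2-(1+p)^2}{4p}=\frac{(1+p)^2(3p^3+9p^2-3p-1)}{4p(1-p)^3}.
\]
The cubic equals $(1+p)^3(\eta^3-3\eta+1)$, where $\eta=(1-p)/(1+p)$. The polynomial $\eta^3-3\eta+1$ decreases on $(0,1)$ and vanishes at $\eta=2\sin(\pi/18)$. At this root the middle expression gives $\eps=1/(2\eta^2)=\eps_*$. Hence
\begin{equation}\label{ww}
\sgn(w_0-w_*)=\sgn(\eps-\eps_*)
\end{equation}
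for $c=c_4$. At $c=c_4$ we also have $(c_4-1)^2=\Phi(w_0)\ge\Phi(w_*)$. Thus $b\le c_4$, with equality only for $\eps=\eps_*$, when both are equal to $c_*$.

If $c<b$, then $f'<0$ everywhere. If $b\le c<c_4$, then $\Phi(w_0)>n^2\ge\Phi(w_*)$ by \eqref{end}, so $w_0\ne w_*$. By continuity, \eqref{ww} holds for all $c\in[b,c_4]$. For such $c$ and $\eps\le\eps_*$ we get $\Phi>\Phi(w_0)\ge n^2$ on $(0,w_0)$, and there are no zeros. For $\eps>\eps_*$ the minimum of $\Phi$ lies inside $(0,w_0)$. The equation $\Phi=n^2$ then has in this interval a double root for $c=b$, two simple roots for $b<c<c_4$, and one simple root for $c=c_4$.
\end{proof}

Along $\gamma_2$ we have $h'=G_f\,f'$, and at a zero of $f'$ the slope $G_f$ has derivative $G_{pf}\,p'>0$. So the simple zeros of $f'$ are ordinary cusps. They divide $\gamma_2$ into at most three arcs, which we call $\alpha$, $\beta$, $\delta$ in the order of increasing $w$. By \eqref{type}, $\alpha$ and $\delta$ are elliptic and $\beta$ is hyperbolic. The arcs are graphs of functions $h_\alpha$, $h_\beta$, $h_\delta$ of $f$. In the three cases of Lemma~\ref{lcusp} their domains are as follows:
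\[
\begin{array}{llll}
\text{(i)}&\alpha:\ [f_0,1);&&\\
\text{(ii)}&\alpha:\ [f_A,1),&\beta:\ [f_A,f_B],&\delta:\ [f_0,f_B];\\
\text{(iii)}&\alpha:\ [f_A,1),&\beta:\ [f_A,f_0].&
\end{array}
\]
Since $p(w)$ increases, the critical points present on a given level satisfy $p_\alpha\le p_\beta\le p_\delta\le f/2$, with equality only at $A$, $B$ and $C$.

\subsection{Intersections of the arcs}

Put $s=p/f$ and $d\mu=ds/(1+2s)$. By \eqref{R},
\begin{equation}\label{int}
G(fs_2,f)-G(fs_1,f)=\int_{s_1}^{s_2}(R-k)\,d\mu .
\end{equation}
The derivative of $R$ with respect to $f$ at fixed $s$ equals $T/f$, where
\begin{equation}\label{T}
T=pR_p+fR_f=(2-f)\frac{pD}{P^2}+\frac{\eps D}{(1+p)^2}.
\end{equation}

\begin{lemma}\label{lcross}
In the sequence $h_\alpha,h_\beta,h_\delta,h_1$, any term minus an earlier term is strictly increasing on their common domain. Its derivative is positive at the interior points where both arcs are regular.
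\end{lemma}

\begin{proof}
The difference has the form \eqref{int} with $0<s_1(f)<s_2(f)\le1/2$. At each limit of integration either $R=k$ or the limit is the constant $1/2$. So the derivative equals $f^{-1}\int_{s_1}^{s_2}T\,d\mu>0$.
\end{proof}

It follows that two arcs have at most one common point, and that an intersection at interior points is transversal. The common ends $A$ and $B$ show that $h_\beta>h_\alpha$ and $h_\beta>h_\delta$ away from these ends. We now go through the cases of Lemma~\ref{lcusp}.

\textit{No cusps.} The difference $h_1-h_\alpha$ vanishes at $f_0$. So $\gamma_2\setminus\{C\}$ lies below $\gamma_1$, and we have the list of type~I.

\textit{One cusp.} The difference $h_1-h_\beta$ vanishes at $f_0$, so $\beta\setminus\{C\}$ lies above $\gamma_1$. Thus $h_1-h_\alpha$ is negative at $f_A$. It tends to $+\infty$ as $f\to1$, so it has exactly one zero $f_E$. If $f_0\ge1$, then $f_E<f_0$ trivially. If $f_0<1$, the same follows from $h_\alpha(f_0)<h_\beta(f_0)=h_1(f_0)$. This is the list of type~V.

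\textit{Two cusps.} Now $\delta\setminus\{C\}$ lies below $\gamma_1$, and in particular so does $B$. Let
\[
\Delta=h_\alpha(f_A)-h_1(f_A)
\]
be the height of $A$ above $\gamma_1$. Both $h_1-h_\alpha$ and $h_1-h_\beta$ increase from $-\Delta$ to positive values. If $\Delta<0$, neither $\alpha$ nor $\beta$ meets $\gamma_1$. If $\Delta>0$, they meet it once each, at $E$ and $S$, and $f_E<f_S$ because $h_\alpha<h_\beta$. If $f_A\le f_0$, then $h_\beta(f_0)>h_\delta(f_0)=h_1(f_0)$, which forces $\Delta>0$ and $f_S>f_0$. Consequently
\begin{equation}\label{impl}
\Delta\le0\ \Rightarrow\ f_A>f_0,\qquad\qquad \Delta>0\ \Rightarrow\ f_S>f_0 .
\end{equation}

It remains to compare $\alpha$ and $\delta$. If $f_0\ge1$, their domains are disjoint, and we have $\Delta>0$ and $f_E<f_0$. Let $f_0<1$. The difference $h_\delta-h_\alpha$ is positive near the right end of the common domain: it equals $h_\beta-h_\alpha$ at $f_B$ if $f_B<1$, and tends to $+\infty$ otherwise. If $f_A\ge f_0$, its value at the left end is $h_\delta(f_A)-h_\beta(f_A)<0$. If $f_A<f_0$, this value is $h_1(f_0)-h_\alpha(f_0)$, which has the sign of $f_0-f_E$. So an intersection $M\neq C$ exists exactly when $\Delta\le0$ or $f_E>f_0$. In the latter case $h_\alpha(f_E)=h_1(f_E)>h_\delta(f_E)$, so $f_M>f_E$. If $f_E=f_0$, then $E=M=C$. We have obtained the following criteria:
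\begin{equation}\label{crit}
\text{II}:\ \Delta<0;\qquad \text{III}:\ \Delta>0,\ f_E>f_0;\qquad \text{IV}:\ \Delta>0,\ f_E<f_0 .
\end{equation}

\subsection{Separating curves}

\begin{lemma}\label{lT}
Let $c_1<c<c_4$ and $f_A\le f<f_B$.

{\rm(a)} The function $T(\cdot,f)$ is strictly decreasing on $[p_\beta,f/2]$.

{\rm(b)} If $f=f_0$ and $f_A<f_0<1$, then $T(p,f)>T(f/2,f)$ for all $p\in[p_\alpha,f/2)$.
\end{lemma}

\begin{proof}
(a) At $p_\beta$ we have $G_p=0$, so $k/D>\eps/(1+p)$. Together with $D<2(1+p)$ this gives $2k/D^2>\eps/(1+p)^2$. Since $G_{pp}\le0$ at $p_\beta$, formula \eqref{Gpp} yields $P<2p^2$, that is, $p^2>1-f$. This inequality persists for $p\ge p_\beta$, and it implies $p>1-f$. For such $p$,
\begin{equation}\label{mon}
p\,\frac{\partial}{\partial p}\ln\frac{pD}{P^2}=1+\frac{2p}D-\frac{4p^2}P<0,\qquad
\frac{\partial}{\partial p}\frac D{(1+p)^2}=\frac{2(1-f-p)}{(1+p)^3}<0 .
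\end{equation}
The claim follows from \eqref{T}.

(b) By (a) we may assume that $p_\alpha\le p\le p_\beta$. There $R\ge k=R(f/2,f)$. The second term of $R$ in \eqref{R} is nondecreasing in $p$, because $f<2$. So the first term $pD/P$ is at least its value at $f/2$. As $P$ increases with $p$, the quantity $pD/P^2$ is strictly greater than its value at $f/2$.

Further, $c>2$, so $u>0$. By \eqref{par}, $f+p_\alpha-1=D-(1+p_\alpha)=(1+w)(1+u)u>0$. Hence the second inequality in \eqref{mon} holds on all of $[p_\alpha,f/2]$, and the second term of $T$ is also at least its value at $f/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tatlas}]
It remains to locate the three cases \eqref{crit} in the interval $c_1<c<c_4$. Fix $\eps>\eps_*$. In this proof a dot denotes the derivative with respect to $c$. At the cusp $A$ we have $R=k$ and $R_p=0$. At the point $C$ we have $R=k$ and $s=1/2$. Differentiating $R=k$ in the variables $(s,f)$, we get
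\begin{equation}\label{dots}
\frac{\dot f_A}{f_A}=\frac1{T_A},\qquad \frac{\dot f_0}{f_0}=\frac1{T_C},
\end{equation}
where $T_A$ and $T_C$ are the values of $T$ at these two critical points.

By \eqref{int}, $\Delta=\int_{s_A}^{1/2}(k-R)\,d\mu$, the integral being taken on the level $f=f_A$. The integrand vanishes at $s_A$, so \eqref{dots} and Lemma~\ref{lT}(a) give
\[
\dot\Delta=\int_{s_A}^{1/2}\Bigl(1-\frac T{T_A}\Bigr)d\mu>0 .
\]
The function $\Delta$ extends continuously to $[c_1,c_4]$, with $w_A=w_*<w_0$ at $c_1$. At $c=c_1$ the curve $\gamma_2\setminus\{C\}$ lies below $\gamma_1$, so $\Delta<0$. At $c=c_4$ there is one cusp, so $\Delta>0$. Therefore $\Delta$ has a unique zero $c_2\in(c_1,c_4)$, and this zero is simple.

For $c_2<c\le c_4$ the transversal intersection $E$ depends analytically on $c$. By \eqref{impl}, $f_A>f_0$ at $c_2$, so $f_E>f_A>f_0$ for $c$ slightly greater than $c_2$. At $c_4$ we have $f_E<f_0$. Hence $f_E-f_0$ has a zero in $(c_2,c_4)$. The point $E$ is determined by the equation $\int_{s_\alpha}^{1/2}(R-k)\,d\mu=0$ on the level $f=f_E$. Differentiating it, we find
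\[
\frac{\dot f_E}{f_E}\int_{s_\alpha}^{1/2}T\,d\mu=\int_{s_\alpha}^{1/2}d\mu .
\]
At any zero of $f_E-f_0$ we have $f_A<f_0<1$. Then $T>T_C$ under the integral by Lemma~\ref{lT}(b), and \eqref{dots} gives $\dot f_E<\dot f_0$. A function whose derivative is negative at each of its zeros has at most one zero on an interval. So $f_E-f_0$ has a unique zero $c_3\in(c_2,c_4)$, which is simple.

The table now follows from \eqref{crit}. The functions $c_2$ and $c_3$ are analytic by the implicit function theorem. They tend to $c_*$ as $\eps\to\eps_*$ because $c_1$ and $c_4$ do.
\end{proof}

\section{REDUCED SYSTEM AND BIFURCATIONS OF LIOUVILLE TORI}

Let the intensities be arbitrary again. For $f\ne0$ the rotation group acts freely on the level $F=f$. The quotient is a surface ${\cal M}_f$, on which $H$ defines the system with one degree of freedom written out in \cite{RSh}, \cite{RSP}. A principal circle bundle over a graph is trivial. Hence the set ${\cal F}^{-1}(f,h)$ is the product of $\mathbb S^1$ and the level curve $H=h$ on ${\cal M}_f$. Complex conjugation induces an involution of ${\cal M}_f$ which preserves $H$ and has fixed set $\Lambda_f$.

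\begin{theorem}\label{ttori}
Let $f\notin\{0,\Gamma_1+\Gamma_2\}$ and $(f,h)\notin\Sigma$. The number $N(f,h)$ of Liouville tori in ${\cal F}^{-1}(f,h)$ is half the number of solutions of $g=h$ on $\Lambda_f$. For all $c$ and $\eps$ we have $N\le4$ if $\Gamma_1\Gamma_2>0$, and $N\le3$ if $\Gamma_1\Gamma_2<0$.
\end{theorem}

\begin{proof}
The level $H=h$ on ${\cal M}_f$ is compact, so its components are closed curves. Let $O$ be one of them. By \eqref{phi}, outside $\Lambda_f$ the radius $r_1$ is a local coordinate on $O$. So a point of $O$ where $r_1$ is maximal lies in $\Lambda_f$. Conjugation therefore maps $O$ to itself and has a fixed point on it. It is not the identity on $O$, because $g$ is not constant on any interval. Such an involution of a circle has exactly two fixed points, which proves the first statement. By Rolle's theorem $2N\le\nu+l$, and Theorem~\ref{tcount} gives $2N\le9$ and $2N\le7$ in the two cases.
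\end{proof}

By a \textit{$j$-into-one bifurcation} we mean the merging of $j$ tori into one through the singular leaf $\mathbb S^1\times(\mathbb S^1\,\dot\cup\cdots\dot\cup\,\mathbb S^1)$, where the second factor is a chain of $j$ circles joined at $j-1$ hyperbolic points.

\begin{theorem}\label{tbif}
Let $\Gamma_1=\Gamma_2=1$. For fixed $f$ and sufficiently large negative $h$, we have $N=0$ if $f<1$ and $N=2$ if $f\ge1$. As $h$ increases, the tori change as follows.
\begin{center}
\upshape
\begin{tabular}{|l|l|}
\hline
Part of the diagram & Bifurcation\\
\hline
$\gamma_1$, $f<f_0$ & one torus is born\\
$\alpha$ or $\delta$ & two tori are born\\
$\gamma_1$, $f>f_0$, except $S$ & two-into-one\\
$\beta$ below $\gamma_1$ & two separate two-into-one bifurcations\\
$\beta$ above $\gamma_1$ & three-into-one\\
the point $S$ & four-into-one\\
\hline
\end{tabular}
\end{center}
This determines $N$ in every chamber. Moreover:

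{\rm(a)} the maximum of $N$ is $2$ for $c\le c_1$, is $4$ for $c_1<c<c_4$, and is $3$ in all other cases;

{\rm(b)} a three-into-one bifurcation occurs if and only if $c>c_2(\eps)$;

{\rm(c)} a four-into-one bifurcation occurs if and only if $\eps>\eps_*$ and $c_2(\eps)<c<c_4(\eps)$, and then it occurs at exactly one point of the diagram.
\end{theorem}

\begin{proof}
By Theorem~\ref{ttori}, $N$ is the number of roots $p$ of $G(p,f)=h$. For $f<1$ the range of $p$ is one interval, on which $G$ is bounded below. For $f\ge1$ it consists of two intervals, and $G\to-\infty$ at one end of each. This gives the first statement. The elliptic points are minima of $H$ on ${\cal M}_f$, which gives the first two rows of the table.

Let $h_-(r_1)$ and $h_+(r_1)$ be the values of $H$ on ${\cal M}_f$ at $\varphi=\pi$ and $\varphi=0$, with $h_+=+\infty$ at the collision. The function $H$ is even in $\varphi$ and strictly decreasing on $[0,\pi]$. Hence the level curve consists of two copies of the set
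\[
J=\{r_1:\ h_-(r_1)\le h\le h_+(r_1)\},
\]
glued at the points where one of the inequalities is an equality. The hyperbolic points are the nondegenerate maxima of $h_-$. A segment of $J$ that contains $j-1$ of them at height $h$, and no other critical points of this height, gives a chain of $j$ circles. The segment splits into $j$ segments when $h$ is slightly decreased and remains connected when $h$ is slightly increased. This is a $j$-into-one bifurcation, and the third row follows.

Now let $h=h_\beta(f)$. Consider the segment of the $r_1$-axis between the two hyperbolic points, where $r_1r_2\ge p_\beta$. Since $G_p<0$ for $p\le0$, on this segment
\[
h_+=G(-r_1r_2,f)\ge G(-p_\beta,f)>G(p_\beta,f)=h .
\]
The only possible local maximum of $h_-$ inside the segment is the symmetric configuration, of height $h_1(f)$. So the two hyperbolic points lie in different components of $J$ if $h_\beta<h_1$, and in the same component if $h_\beta\ge h_1$. At $S$ this component contains the symmetric point as a third critical point of height $h$, and that point is hyperbolic by \eqref{impl}. This proves the last three rows. Statements (b) and (c) follow from the position of $\beta$ relative to $\gamma_1$ found in Section~3.

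Finally, let $d\in\{1,2,3\}$ be the number of arcs of $\gamma_2$. For $f<1$ the function $G$ has at most $d$ interior critical points on one interval. For $f\ge1$ the arc $\alpha$ is absent, so it has at most $d-1$ of them on two intervals. Thus $N\le d+1$. For $d=1$ equality holds for $f>1$ and large negative $h$. For $d=2$ it holds just below $\beta$, and for $d=3$ just below $\beta$ near $B$. Together with Lemma~\ref{lcusp} this gives (a).
\end{proof}

In particular, the bound $N\le4$ of Theorem~\ref{ttori} is attained. So is the bound $\nu\le7$ of Theorem~\ref{tcount}: for types II and III the level $f=f_M$ contains the symmetric circle and two circles over each of $\alpha$, $\beta$, $\delta$. Regular tori and nondegenerate critical circles persist under small changes of the parameters, so both bounds are also attained for unequal intensities.

Since $c_1$ is increasing, four tori for a positive vortex pair require $\eps>\eps_*$ and $c>c_*$, and neither constant in \eqref{star} can be increased. The example $(c,\eps)=(12,28)$ of \cite{R4}, \cite{RSh} lies between the curves $c_1$ and $c_4$. Indeed, $c_1(28)<11$, while $e(1/2)=9<28$ gives $c_4(28)>4+28/3$.

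For equal intensities, Theorem~\ref{tatlas} also answers the question of A.\,V.~Borisov, recorded in \cite{RSh}, on the relation between the two limiting models. The ideal fluid and the condensate with $c<3$ have the same type~I, and the type does not change along the segment that joins them in the parameter plane. The condensate with $c>3$ has type~V. It can be joined to the ideal fluid with a single change of type, in which the cusp disappears at the point of tangency. Types II, III and IV are met only along paths that enter the region $\eps>\eps_*$.

Two questions are not settled here. For unequal intensities we have obtained the bounds and Theorem~\ref{tside}, but not a list of all diagrams. For intensities of opposite signs we have not shown that the bounds $\nu\le5$ and $N\le3$ are attained.

\end{document}
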